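# Dynamic Weighted Vertex Cover and Set Cover with Hard Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies weighted vertex cover and set cover with *hard* capacities under edge insertions and deletions. A vertex $v$ may be bought only once, and it then serves at most $k_v$ incident edges. Wei et al. treated the soft model, in which any number of copies may be bought. We give deterministic algorithms for the hard model whose worst-case update time is polylogarithmic on graphs. The first maintains a $(2+\epsilon)$-approximate vertex cover with loads at most $2k_v$. More generally, for frequency $f$ and any $\sigma>1$, it achieves ratio $(1+\epsilon)\max\{f,(f-1)\sigma/(\sigma-1)\}$ with loads at most $\lceil\sigma k_v\rceil$. The second attains the optimal logarithmic ratio, up to a factor $1+\epsilon$ and a lower-order term, with loads at most $\lceil(1+\epsilon)k_v\rceil$. Some extra capacity is necessary: without it, the OMv conjecture forces polynomial update time for every polynomial ratio.

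## 1 Introduction

Covering problems are a central subject in dynamic algorithms. Let $G=(V,E)$ be a hypergraph on $n$ vertices whose edges have at most $f\ge2$ vertices each. The case $f=2$ is vertex cover. The general case is set cover with frequency $f$, where the vertices play the role of sets. Each vertex has an integer cost $c_v\in[1,C]$ and an integer capacity $k_v\in[1,k]$.

A *cover* is a set $S\subseteq V$ together with an assignment of every edge to one of its vertices in $S$, such that $v$ receives at most $k_v$ edges. We write $\mathrm{OPT}$ for the minimum cost $c(S)$ of a cover. A *$\sigma$-cover* may assign up to $\lceil\sigma k_v\rceil$ edges to $v$, and its cost is still compared with $\mathrm{OPT}$.

The edge set starts empty and undergoes insertions and deletions. We assume that at all times a cover exists and $|E|\le m$, for a known bound $m\ge 4$. We may take $k\le m$. The notation $\tilde O(\cdot)$ hides factors polynomial in $\log(nmC)$ and $1/\epsilon$.

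**Prior work.** For covering without capacities, a long sequence of papers [1, 5, 6, 7, 16] led to the ratios $(1+\epsilon)f$ and $(1+\epsilon)\ln m$ in $O(f\log m/\epsilon^2)$ worst-case time, due to Solomon, Uzrad and Zhang [25]. Wei, Hon, Horn, Liao and Sadakane [26] introduced capacities into the dynamic problem. They maintain an $O(1)$-approximate soft-capacitated vertex cover in $O(\log n/\epsilon)$ amortized time, and they ask for worst-case bounds.

Hard capacities are more difficult even in the static setting. Chuzhoy and Naor [11] showed that the weighted problem on graphs is as hard as set cover, so the ratio $1+\ln k$ of Wolsey's greedy algorithm [27] is essentially optimal. Constant ratios require either unit costs [11, 19, 28] or extra capacity. Grandoni et al. [15] obtain ratio 2 on graphs with doubled capacities. Kao, Tu and Lee [20] obtain ratio $(f-1)\sigma/(\sigma-1)$ with augmentation $2\le\sigma\le f$.

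On graphs, maintaining the assignment while ignoring costs is the dynamic orientation problem [8, 9, 10, 18, 24]. We know of no earlier dynamic algorithm that controls the cost of a cover with hard capacities.

| Capacities | Ratio | Load | Update time | Reference |
|---|---|---|---|---|
| none | $(1+\epsilon)\min\{f,\ln m\}$ | – | $O(f\log m/\epsilon^2)$ worst-case | [25] |
| soft, $f=2$ | $O(1)$ | $k_v$ per copy | $O(\log n/\epsilon)$ amortized | [26] |
| hard, $f=2$ | $2$ | $2k_v$ | static | [15] |
| hard, $2\le\sigma\le f$ | $\frac{(f-1)\sigma}{\sigma-1}$ | $\sigma k_v$ | static | [20] |
| hard | $1+\ln k$ | $k_v$ | static | [27] |
| hard, $f=2$ | $2+\epsilon$ | $2k_v$ | $\tilde O(1)$ worst-case | Theorem 1 |
| hard, $\sigma\ge1+\epsilon$ | $(1+\epsilon)\max\{f,\frac{(f-1)\sigma}{\sigma-1}\}$ | $\lceil\sigma k_v\rceil$ | $\tilde O(f)$ worst-case | Theorem 1 |
| hard | $(1+\epsilon)\ln k+O(\log\frac{\log m}{\epsilon})$ | $\lceil(1+\epsilon)k_v\rceil$ | $\tilde O(f^2)$ worst-case | Theorem 2 |

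*Table 1: Results for weighted covering.*

**Our contribution.** We show that the static guarantees in Table 1 can be maintained dynamically, with the small losses shown there. The algorithms are deterministic and their time bounds are worst-case.

The uncapacitated problem is a special case of ours. Hence the ratio $f$ for $\sigma\ge f$ is optimal for constant $f$ under the Unique Games Conjecture [21]. Likewise, the leading term $\ln k$ is optimal for $k=m$ unless P = NP [13]. Theorem 3 shows that exact capacities are out of reach under the OMv conjecture.

The solution is held in a data structure. In $\tilde O(1)$ time it reports $c(S)$, membership in $S$, the next member of $S$, or the vertex that serves a given edge. As in [7, 25], one update may switch to a solution prepared in the background. The set $S$ changes by $\tilde O(1)$ vertices per update on average.

### 1.1 Overview of our technique

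We leave edges temporarily unassigned and build the solution in $\tilde O(1)$ *stages*. Each stage reduces the number $r$ of unassigned edges by a small factor. It justifies its purchases by a lower bound on $\mathrm{OPT}$ that survives any insertions and a number of deletions proportional to $r$. If a stage can be run in time nearly linear in $r$, it can therefore be refreshed cheaply in the background. Rebuilding at geometrically varying rates follows [1, 6, 7, 25].

**Technical challenges.** The first difficulty is that $r$ unassigned edges may force the rerouting of far more than $r$ assigned ones. We release a small amount of new capacity at every stage. A vertex can then become full only by absorbing a noticeable share of its capacity, so the full vertices hold $\tilde O(r)$ edges in total. Spare sink capacity is used in the same way in local flow algorithms [23].

The second difficulty is to find lower bounds that are both sharp and insensitive to deletions. For Theorem 1 we combine residual costs [3] with an ascending auction [4, 29] in which the lowest bidder always moves. The accounting for full vertices is in the spirit of [15, 20]. For Theorem 2 we estimate the marginal values in Wolsey's algorithm by local flow computations.

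Finally, a capacity such as $k_v=1$ cannot be released in small integral steps. We split edges into tokens, as in [24]. To recover an integral assignment we keep its support a forest, as in [10, 22].

## 2 Bidding Scheme and its Key Property

Fix $0<\epsilon\le1$ and $\sigma\ge1+\epsilon$, and put
$$\rho(\sigma)=\max\Big\{f,\frac{(f-1)\sigma}{\sigma-1}\Big\},\qquad \gamma=\frac1{\lceil100/\epsilon^2\rceil},\qquad r_j=\frac{(1+\gamma)^j}{2}.$$
Choose integers $J$ and $M$ with $r_J\ge mM$ and $M\ge(J+1)/\gamma$. This is possible with $M=O(\gamma^{-2}\log(m/\gamma))$.

Every edge is split into $M$ *tokens*, each incident to the vertices of that edge. A cover sends at most $\kappa_v=Mk_v$ tokens to $v$. For $0\le j\le J$, let
$$K_v^j=k_v\big(\lfloor\sigma M\rfloor-j\lfloor\sigma\rfloor\big).$$
The choice of $M$ and the inequality $\lfloor\sigma\rfloor\ge\sigma/2$ give
$$\kappa_v\le(1-\gamma)\sigma\kappa_v\le K_v^j\le\sigma\kappa_v,\qquad K_v^j-K_v^{j+1}\ge \frac{K_v^j}{2M}\quad(j<J).\tag{1}$$

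**Definition 1.** In a *partial cover*, every vertex is *open* or *closed* and has a *residual cost* in $[0,c_v]$. Every token is either *free* or held by an incident open vertex. The *load* of a vertex is the number of tokens it holds.

**Definition 2.** For $0\le j<J$, *stage $j$* receives a partial cover of a feasible hypergraph, with loads at most $K_v^{j+1}$ and at most $2r_j$ free tokens. Without closing any vertex, it returns a partial cover with loads at most $K_v^j$ and at most $r_j$ free tokens.

A feasible hypergraph $G'$ is *near* the input of the stage if all but at most $\gamma^2r_j$ of the input tokens belong to edges of $G'$.

The input is near itself. A near hypergraph may also contain any number of additional edges.

For the rest of this section fix $j$, and write $r=r_j$ and $K_v=K_v^j$. An open vertex is *full* if its load is $K_v$. Let $\xi=\gamma/J$ and $p_0=\xi/(mM)$. Each token $x$ has a *level*, implicitly 0 at the start of the stage. The level determines its *bid* $b(x)$ through $b_0=0$ and $b_{i+1}=(1+\gamma)b_i+p_0$.

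**Procedure BID.** While more than $r$ tokens are free, take a free token $x$ of lowest level, let $d=\gamma b(x)+p_0$, and apply the first possible rule.

- **(a)** If an open vertex of $x$ is not full, place $x$ there.
- **(b)** If an open vertex $v$ of $x$ holds a token of lower level than $x$, place $x$ at $v$ and free a lowest token of $v$.
- **(c)** If a closed vertex of $x$ has residual cost less than $d$, open it and place $x$ there.
- **(d)** Raise $x$ by one level, and subtract $d$ from the residual cost of every closed vertex of $x$.

Loads never decrease, and neither does the lowest bid at a full vertex.

Let $y_v$ be the total amount subtracted from $v$ during the stage. The *expense* of the stage is $\sum_v y_v$ plus the residual costs of the vertices it opens.

**Lemma 1.** At any moment of BID, let $\Pi$ be the sum of all bids, and let $S^*$ be a cover of a hypergraph near the input. Write $y(S^*)=\sum_{v\in S^*}y_v$. Then the expense so far is at most
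$$(1+\epsilon/2)\,\rho(\sigma)\,\big(y(S^*)+3\xi\big),$$
and $\Pi=O\big((y(S^*)+\xi)/\epsilon\big)$.

*Proof.* Let $B_v$ be the sum of the bids of all tokens incident to $v$. Let $\tau_v$ be the sum of the $\kappa_v$ largest of these bids, or of all of them if there are fewer. Then $y_v\le B_v$ and $\sum_vB_v\le f\Pi$. Put $\sigma'=\sigma(1-\gamma)/(1+\gamma)>1$. We define a number $w_v\ge 0$ for each vertex.

**Case 1: $v$ is not full.** No incident token was raised while $v$ was open, because rule (a) would have applied. Thus $y_v=B_v\ge\tau_v$. Set $w_v=0$.

**Case 2: $v$ is full.** Let $a_v$ be the lowest bid it holds. Whenever an incident token was raised while $v$ was open, rules (a) and (b) failed, so its bid before the raise was at most $a_v$. Such a token now bids at most $(1+\gamma)a_v+p_0$. The entire bid of every other incident token is included in $y_v$. Hence
$$w_v:=\max\{0,\ \tau_v-y_v-\kappa_vp_0\}\le(1+\gamma)\kappa_va_v.$$
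By (1), we get $\sigma'w_v\le K_va_v$ and $(\sigma'-1)w_v\le(K_v-\kappa_v)a_v$. At least $K_v-\kappa_v$ tokens held by $v$ are not counted in $\tau_v$. So if $w_v>0$, then
$$B_v\ge\tau_v+(K_v-\kappa_v)a_v\ge y_v+\sigma'w_v.$$

*Upper bound on the expense.* In all cases $y_v+\sigma'w_v\le B_v$, and $\sigma'w_v$ is at most the total bid held by $v$. With $W=\sum_v w_v$, summation gives
$$\sum_vy_v\le f\Pi-\sigma'W,\qquad 0\le W\le\Pi/\sigma'.$$
Let $D=\Pi-W$. The inequality $f\Pi-\sigma'W\le\rho(\sigma')(\Pi-W)$ is linear in $W$, and it holds at $W=0$ and at $W=\Pi/\sigma'$. Therefore $\sum_vy_v\le\rho(\sigma')D$.

We have $1/\sigma'\le1/\sigma+3\gamma$ and $1-1/\sigma\ge\epsilon/2$. It follows that
$$\Pi\le3D/\epsilon,\qquad \rho(\sigma')\le(1+0.07\epsilon)\rho(\sigma).\tag{2}$$

A vertex opened by a token $x$ has residual cost less than $\gamma b(x)+p_0$, where $b(x)$ is the bid at that time. From then on it always holds a token bidding at least this much. These residual costs thus sum to at most $\gamma\Pi+\xi$. By (2), the expense is at most
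$$(1+\epsilon/10)\rho(\sigma)D+\xi.\tag{3}$$

*Lower bound on $y(S^*)$.* When a token is raised, more than $r$ free tokens bid at least as much as it does. So every bid is at most $(1+\gamma)\Pi/r+p_0$. The tokens missing from the near hypergraph therefore bid at most $2\gamma^2\Pi+\xi$ in total.

The cover sends all other tokens to $S^*$, at most $\kappa_v$ to each $v$. The sum of $\kappa_vp_0$ over full vertices is at most $mMp_0=\xi$. Hence
$$\Pi-2\gamma^2\Pi-\xi\le\sum_{v\in S^*}\tau_v\le y(S^*)+W+\xi.$$
Using (2), we obtain $(1-6\gamma^2/\epsilon)D\le y(S^*)+2\xi$. Substituting into (2) and (3) proves both claims. ∎

**Lemma 2.** Suppose the tokens held by a vertex can be listed in $\tilde O(1)$ time each. Then BID terminates in $\tilde O(fr)$ time.

*Proof.* Apply Lemma 1 to an optimal cover of the input, for which $y(S^*)\le mC$. All bids stay $O(mC/\epsilon)$, so there are $\tilde O(1)$ levels.

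Rules (a) and (c) reduce the number of free tokens, so they are applied at most $2r$ times. By (1), a full vertex has received at least $K_v/(2M)$ of these placements. Thus the full vertices have total capacity at most $4Mr$.

A token can be raised only if it was initially free or initially held by a vertex that becomes full. So rule (d) is applied $\tilde O(r)$ times. Each use of rule (b) increases the total level of the held tokens, so the same bound applies to it.

We build a heap of the tokens at a vertex when it becomes full. Each iteration then takes $\tilde O(f)$ time. ∎

## 3 Maintaining a Chain of Partial Covers Dynamically

Let $G_t$ be the hypergraph after $t$ updates. Put $\Delta_j=\lfloor\gamma^3r_j/(4M)\rfloor$ for $j<J$, and $\Delta_J=0$.

**Invariant 1.** At time $t$, each $j\in\{0,\dots,J\}$ has a *published* partial cover $P_j$ of some $G_{t'}$ with $t-t'\le2\Delta_j$. Its loads are at most $K_v^j$, and it has at most $r_j$ free tokens.

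Since $\Delta_0=0$ and $r_0<1$, the partial cover $P_0$ is current and has no free token. Its open vertices form our output $S$.

**Theorem 1.** *For $0<\epsilon\le1$ and $\sigma\ge1+\epsilon$, a deterministic algorithm maintains a $\sigma$-cover of cost at most $(1+\epsilon)\rho(\sigma)\,\mathrm{OPT}$. Its worst-case update time is $\tilde O(f)$ and its query time is $\tilde O(1)$.*

### 3.1 The algorithm: Processing an edge update

In $P_J$, all tokens are free, all vertices are closed, and the residual costs are the original costs. We update $P_J$ directly.

A *run* of stage $j$ started at time $t$ takes a private copy of $P_{j+1}$ and brings it up to date with $G_t$. The tokens of deleted edges are removed, and those of inserted edges are added as free tokens. The run then executes the stage. Updates that arrive in the meantime do not affect it.

After update $t$, we do the following for $j=J-1,\dots,0$.

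- If $\Delta_j=0$, perform a whole run of stage $j$ and publish its result.
- Otherwise, advance the current run by a $1/\Delta_j$ fraction of its time bound. If $\Delta_j$ divides $t$, publish its result and start a new run.

At time 0, all published covers and all runs are empty. A run with $\Delta_j>0$ that starts at time $t$ is published at time $t+\Delta_j$ and replaced at time $t+2\Delta_j$. So Invariant 1 holds.

The current $P_0$ descends from exactly one run of each stage. We call these runs the *chain*. Let $s_j$ and $u_j$ be the numbers of free tokens before and after stage $j$ in the chain. Let $u_J$ be the number of tokens in the copy of $P_J$ from which the chain starts.

**Lemma 3.** Every run gives its stage a valid input. In the chain, $s_j\le u_{j+1}+\gamma^2r_j$, and the current hypergraph is near the input of every stage.

*Proof.* Bringing $P_{j+1}$ up to date adds at most $2M\Delta_{j+1}\le\gamma^2r_j$ free tokens. Moreover, $r_{j+1}+\gamma^2r_j\le2r_j$. This proves the first two claims.

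The run of stage $j$ in the chain started at most $\sum_{i\le j}2\Delta_i\le\gamma^2r_j/M$ updates ago. Hence at most $\gamma^2r_j$ of its tokens have been deleted. ∎

### 3.2 Time complexity

We first describe how a partial cover is stored.

**Lemma 4.** A partial cover can be stored so that each of the following takes $\tilde O(1)$ worst-case time per token:

- listing the tokens at a vertex;
- removing a token from a vertex;
- adding a free token to an incident open vertex $v$ of load less than $K_v^0$.

An addition may rearrange other tokens. It preserves all other loads and the number of free tokens of every other edge. When no token is free, the structure answers in $\tilde O(1)$ time queries to a fixed assignment of edges to open vertices, in which $v$ receives at most $\lceil\sigma k_v\rceil$ edges.

*Proof.* The tokens at $v$ are kept in *slots* of size at most $M$. We create a slot only when all existing slots of $v$ are full, and we discard empty slots. By (1), $v$ has at most $\lceil\sigma k_v\rceil$ slots.

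We maintain a bipartite forest whose nodes are the edges of $G$ and the slots. A link joins an edge $e$ to a slot of a vertex of $e$. Its weight is the number of tokens of $e$ in that slot, which may be zero. Before creating a link, we cut all zero links at its two ends. Every degree is then at most $M$, which gives the bounds for listing and removal.

Consider adding a token of $e$ to a slot $z$. If $e$ and $z$ lie in different trees, link them with weight 1. Otherwise, the tree path from $e$ to $z$ has odd length. If a link in an even position on this path has weight zero, cut it and link $e$ to $z$ with weight 1. If there is no such link, add 1 to the links in odd positions and subtract 1 from the others. This leaves the totals at the inner nodes unchanged.

Top trees [2] support linking, cutting and exposing a path in logarithmic worst-case time, with constant-size information per cluster. For each of the two alternating classes of links on a cluster path, we store the minimum weight and a pending addition. We also store the end links of the cluster path and the smallest node identifier in the cluster. This implements additions. It also finds the parent of a node when each tree is rooted at its smallest identifier.

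Now suppose no token is free. An edge chooses its first child slot joined to it with positive weight. If there is none, all its $M$ tokens lie in its parent slot, and it chooses that slot. In the latter case, no other edge has a token there. So every slot is chosen at most once. ∎

We keep the memory of each partial cover in a balanced search tree with path copying [14]. Taking a private copy then costs constant time, and each memory access costs $\tilde O(1)$ in the worst case. All numbers have $\tilde O(1)$ bits.

A stage works in scratch memory, into which it lists the tokens of a vertex when it first needs them. At the end, it writes its net changes to the structure of Lemma 4, with removals first. The rearrangements therefore do not disturb the stage.

By Lemmas 2 and 4, a run of stage $j$ takes $\tilde O(fr_j)$ time. It is spread over $\max\{1,\Delta_j\}\ge\gamma^3r_j/(8M)$ updates. Summing over the $J$ stages gives $\tilde O(f)$ worst-case time per update.

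A run opens at most $2r_j$ vertices, and it enters and leaves the chain at most once. This gives the bound of $\tilde O(1)$ on the average number of changes to $S$.

### 3.3 Approximation ratio

If the current hypergraph has no edge, Lemma 3 shows that stage $j$ in the chain received at most $\gamma^2r_j$ tokens. No stage did anything, so $S=\emptyset$.

Otherwise $\mathrm{OPT}\ge1$. Let $S^*$ be an optimal cover of the current hypergraph, and let $y^j$ denote the amounts subtracted by stage $j$ in the chain. Residual costs stay nonnegative, so $\sum_jy^j(S^*)\le\mathrm{OPT}$. The cost of $S$ is at most the sum of the expenses. By Lemmas 1 and 3,
$$c(S)\le(1+\epsilon/2)\rho(\sigma)\,(\mathrm{OPT}+3\gamma)\le(1+\epsilon)\rho(\sigma)\,\mathrm{OPT}.$$
Lemma 4 supplies the assignment, and Theorem 1 follows. ∎

## 4 Extension and Limitation

### 4.1 The logarithmic ratio

The ratio in Theorem 1 grows as $\sigma$ approaches 1. Replacing BID by a greedy stage gives a ratio whose leading term does not.

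**Theorem 2.** *For $0<\epsilon\le 1$, a deterministic algorithm maintains a $(1+\epsilon)$-cover of cost at most*
$$\Big((1+\epsilon)\ln k+O\big(\log(\epsilon^{-1}\log m)\big)\Big)\mathrm{OPT}.$$
*Its worst-case update time is $\tilde O(f^2)$ and its query time is $\tilde O(1)$.*

Let $\sigma=1+\epsilon$ and fix a stage $j$. Write $r=r_j$, $K_v^+=K_v^j$, $K_v^-=K_v^{j+1}$ and $h=8M/\gamma$.

The *excess* is the number of free tokens plus $\sum_v\max\{0,\mathrm{load}(v)-K_v^-\}$. It starts at no more than $2r$ and will never increase. A vertex is *full* at load $K_v^+$, and *heavy* at load at least $(K_v^-+K_v^+)/2$. The *kernel* consists of the free tokens and the tokens at heavy vertices. By (1), a heavy vertex contributes at least $K_v^+/(4M)$ to the excess. So the kernel has at most $8Mr$ tokens.

A *path* is a sequence $x_1,v_1,\dots,x_\ell,v_\ell$ with distinct tokens, in which $x_i$ is incident to $v_i$ and $x_{i+1}$ is held by $v_i$. Its *inner* vertices are $v_1,\dots,v_{\ell-1}$. *Shifting* along the path moves every $x_i$ to $v_i$.

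**Procedure TEST$(v)$.** Let $H$ be the set of vertices that are heavy at the time of the call. A vertex $u\in H$ is *drained* once its load is $K_u^-$. A token is a *source* if it is free or held by an undrained vertex of $H$.

Open $v$. Repeatedly shift along a shortest path from a source to $v$ whose inner vertices lie in $H$. Stop when $v$ holds $\kappa_v$ tokens, or when no such path has at most $h$ tokens. The number $g$ of shifts is the *gain*. The test reduces the excess by exactly $g$.

**Lemma 5.** Given a list of the incident kernel tokens at each vertex, TEST$(v)$ takes $\tilde O(f(g+1))$ time. Suppose that before the test there are $q\le\kappa_v$ token-disjoint paths from free tokens to $v$ with heavy inner vertices. Then $q\le(1+\gamma)g$.

*Proof.* A drained vertex $u$ has lost at least $K_u^+/(4M)$ tokens, so the drained vertices hold at most $4Mg$ tokens in total. The inner vertices of a shortest path are drained. Thus tokens move only to drained vertices or to $v$, and a non-source never becomes a source. At most $(4M+1)g$ tokens of the initial kernel are non-sources.

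We find the paths in at most $h$ phases of Dinitz's blocking flow algorithm [12], searching backwards from $v$. Each vertex reached keeps a pointer to the first source in its list, and this pointer only advances. If it points to a source, the search ends at that vertex. Otherwise its list contains only non-sources. Each non-source occurs in at most $f$ lists, so a phase takes $\tilde O(f(g+1))$ time.

For the second claim we may assume $g<q$, so the test stopped for lack of a short path. The given paths and the shifts are flows of values $q$ and $g$ in the same network. In this network, free tokens supply one unit each, vertices of $H$ supply their load above $K^-_u$, and $v$ is the sink.

The difference of the two flows contains $q-g$ arc-disjoint augmenting paths. These are token-disjoint, since a token has only one incoming residual arc. Each of them has more than $h$ tokens. Its last $h$ tokens are held by drained vertices, as otherwise a suffix would be a short path from a source. Hence $(q-g)h\le4Mg$. ∎

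**Procedure GREEDY.** Set the *price* $p$ to $1/(Mk)$. While more than $r$ tokens are free, perform the following *pass*.

1. Shift along shortest paths from free tokens to open vertices that are not full, until every such path has more than $h$ tokens. If at most $r$ tokens remain free, end the stage.
2. For each closed vertex $v$ incident to a kernel token, run TEST$(v)$. Keep the result if its gain is at least $c_v/p$, and undo it otherwise.
3. If the kept gains sum to less than $\gamma r/(2h)$, multiply $p$ by $1+\gamma$.

For a cover $S^*$, define the nonincreasing function
$$R(p)=\sum_{v\in S^*:\,c_v>p}\min\{\kappa_v,\ c_v/p\}.$$

**Lemma 6.** Let $S^*$ be a cover of a hypergraph near the input. If a pass at price $p$ raises the price, then $R(p)\ge(1-5\gamma)r$.

*Proof.* Consider the state after step 1. Let $\varphi$ send each token that survives in the near hypergraph to the vertex of $S^*$ that serves its edge.

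A full vertex $u$ holds at least $\kappa_u$ tokens. So we can map the tokens sent to $u$ but not held by $u$ injectively to the tokens held by $u$ but not sent to $u$. Call the image of a token its *successor*.

Start at each free token and follow successors. This gives more than $r$ disjoint finite sequences of kernel tokens. Each sequence either ends at a token outside the domain of $\varphi$, or forms a path with full inner vertices that ends at a non-full vertex of $S^*$.

Let $\Gamma<\gamma r/(2h)$ be the sum of the kept gains. We discard the following sequences.

-At most $\gamma^2r$ end outside the domain of $\varphi$.
- Those ending at an open vertex have more than $h$ tokens, by step 1. There are at most $8Mr/h=\gamma r$ of them.
- At most $h\Gamma$ contain a token moved by a kept test.
- At most $4M\Gamma$ have an inner vertex that stops being heavy because of the kept tests. Indeed, such a vertex $u$ held $K_u^+$ tokens and lost at least $K_u^+/(4M)$ of them.

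More than $(1-3\gamma)r$ paths remain. Suppose $q_v\ge1$ of them end at $v\in S^*$. Then $q_v\le\kappa_v$, and these paths are intact when $v$ is tested. By Lemma 5, the gain $g_v$ of this test satisfies $q_v\le(1+\gamma)g_v$.

If the test is undone, then $1\le g_v<c_v/p$ and $g_v\le\kappa_v$. So $g_v$ is at most the term of $v$ in $R(p)$. The gains of kept tests sum to $\Gamma\le\gamma r$. Therefore $(1-3\gamma)r\le(1+\gamma)(R(p)+\gamma r)$, which gives the claim. ∎

*Proof of Theorem 2.* We use GREEDY in the algorithm of Section 3.

**Running time.** Lemma 6, applied to the input itself, shows that the price rises only while $p<C$. At most $4h/\gamma$ passes reach step 3 without raising it, since each of them reduces the excess by at least $\gamma r/(2h)$. So there are $\tilde O(1)$ passes.

Step 1 takes at most $h$ blocking flow phases. They expand only full vertices, and so take $\tilde O(fr)$ time. In step 2, the kernel only shrinks from one test to the next, so its incidence lists are maintained in $\tilde O(fr)$ time. The gain of a test is at most the number of kernel tokens incident to the tested vertex. All gains therefore sum to $\tilde O(fr)$, and by Lemma 5 the tests take $\tilde O(f^2r)$ time. Section 3.2 now gives the update time.

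**Cost.** Let $S^*$ be optimal for the current hypergraph. For $j<J$, let $\lambda_j$ be the supremum of the prices $p>0$ with $R(p)\ge(1-5\gamma)r_j$, or 0 if there are none. Put $\lambda_J=0$ and $r_{-1}=0$. The numbers $\lambda_j$ are nonincreasing.

Suppose stage $j$ in the chain performs a pass. Then the current hypergraph has more than $(1-\gamma^2)r_j$ tokens. Since $R(1/(Mk))=\sum_{v\in S^*}\kappa_v$ is at least this number of tokens, the initial price is at most $\lambda_j$. By Lemmas 3 and 6, every price used is at most $(1+\gamma)\lambda_j$.

The excess starts at $s_j$ and ends at no less than $u_j$. So the stage spends at most $(1+\gamma)\lambda_j(s_j-u_j)$. Using Lemma 3, summation by parts, and $u_j\le r_j$, we obtain
$$\begin{aligned}
\sum_{j<J}\lambda_j(s_j-u_j)
&\le\sum_{j=1}^{J}r_j(\lambda_{j-1}-\lambda_j)+\gamma^2\sum_{j<J}\lambda_jr_j\\
&\le(1+\gamma)^2\sum_{j<J}\lambda_j(r_j-r_{j-1})\\
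&\le\frac{(1+\gamma)^2}{1-5\gamma}\int_0^\infty R(p)\,dp .
\end{aligned}$$
The last step holds because $p<\lambda_j$ implies $R(p)\ge(1-5\gamma)r_j$.

The integral equals $\sum_{v\in S^*}c_v(1+\ln\kappa_v)$. Hence $c(S)\le(1+\epsilon)(1+\ln k+\ln M)\,\mathrm{OPT}$, as required. ∎

### 4.2 Exact capacities

The OMv conjecture implies the following [17]. For no $\delta>0$ can an algorithm, given a Boolean $N\times N$ matrix $A$, compute the Boolean products $x^{\mathsf T}Ay$ for $N$ online pairs $(x,y)$ in total time $O(N^{3-\delta})$.

**Theorem 3.** *Assume the OMv conjecture, and let $\delta>0$ and $1\le\alpha\le n^{O(1)}$. No algorithm maintains an $\alpha$-approximate cover with exact capacities, and reports its cost, in $O(m^{1/2-\delta})$ amortized time per operation. This holds even on graphs with polynomially bounded costs.*

*Proof.* Create row vertices $a_i$, column vertices $b_j$ and a vertex $s$, all of cost 1. Join $a_i$ to $b_j$ whenever $A_{ij}=1$. Give $s$ capacity $N$, and give each $b_j$ capacity 1. The capacity of $a_i$ is one more than the number of ones in row $i$.

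A *blocker* is an edge to a private vertex of capacity 1 and cost greater than $\alpha(2N+1)$. Each $a_i$ has one permanent blocker.

Given $(x,y)$, we make $O(N)$ updates. Join $s$ to exactly those $a_i$ with $x_i=1$, and give $s$ enough blockers to make its degree $N+1$. Give $b_j$ a blocker exactly when $y_j=0$. A cover exists throughout, because the private vertices can serve the blockers.

In a cover without private vertices, $s$ must pass an edge to some $a_i$ with $x_i=1$. That vertex must in turn pass an edge to some $b_j$ with $y_j=1$. Conversely, such a pair yields a cover of cost at most $2N+1$. So the reported cost is at most $\alpha(2N+1)$ exactly when $x^{\mathsf T}Ay=1$.

There are $O(N^2)$ operations and $m=O(N^2)$. The total time would be $O(N^{3-2\delta})$, a contradiction. ∎

## 5 Concluding Remarks

With a little extra capacity, both the primal-dual and the greedy guarantees for covering with hard capacities can be maintained deterministically, with small worst-case update time. We have not optimized the powers of $\log(nmC)$ and $1/\epsilon$, which are large.

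Several questions remain open. Can the factor $f^2$ in Theorem 2 be reduced to $f$? Can the same ratios be kept while changing only $\tilde O(1)$ vertices and assignments at every update? Finally, our theorems concern unit demands. It would be interesting to know how much extra capacity is needed for the unsplittable non-uniform demands considered in [26].
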